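\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[Sharp shielding of incompleteness]{A sharp shielding theorem and Willmore-type mass inequalities for incomplete manifolds}
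\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the depth at which a shield of nonnegative scalar curvature forces an asymptotically flat end to have positive mass, whatever lies behind the shield. The optimal depth is determined by an ODE from the lower bound on the scalar curvature and the least area enclosing the shield. This improves the quantitative shielding theorem of Lee, Lesourd, and Unger, as well as the sharper spin version of Cecchini and Zeidler. It also gives a positive lower bound for the mass, and it needs no strictly positive curvature once the depth exceeds the area radius. The main tool is an extension of Miao's three-dimensional inequality between mass, capacity, and Willmore energy to all dimensions and all topologies.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Schwarzschild metrics of negative mass show that the positive mass theorem \cite{SY79} fails for incomplete manifolds. It survives if the incompleteness is kept far enough from the asymptotically flat end, and one would like to know how far is far enough. Gromov's $\mu$-bubbles \cite{Gro18} are well suited to this question, since they convert lower bounds for scalar curvature into upper bounds for distance.

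The first answer was given by M.~Lesourd, R.~Unger, and S.-T.~Yau \cite{LUY}. Consider three nested neighborhoods $U_2\subset U_1\subset U_0$ of the end, and set
\begin{equation}\label{widths}
D_0=\dist_g(\partial U_0,U_1),\qquad D_1=\dist_g(U_2,\partial U_1).
\end{equation}
Suppose that $U_0$ is free of incomplete points, that $R_g\ge0$ on $U_0$, and that $R_g\ge\kappa$ on $U_1\setminus U_2$. We call $U_0\setminus U_2$ the \emph{shield}. Improving on \cite{LUY}, D.~Lee, Lesourd, and Unger \cite[Theorem 1.1]{LLU} proved for $3\le n\le7$ and general Sobolev asymptotics that the mass is positive if
\begin{equation}\label{LLUcond}
\kappa>\frac{4}{D_0D_1}.
\end{equation}
For spin manifolds, S.~Cecchini and R.~Zeidler \cite[Corollary D]{CZ} reached the same conclusion under a weaker condition, which can be written as
\begin{equation}\label{CZcond}
kD_1+\arctan(kD_0)\ge\frac\pi2,\qquad\text{where } k=\sqrt{\frac{n\kappa}{4(n-1)}}.
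\end{equation}
Shielding has since been extended to initial data sets \cite{CLZ,Tsa26}, and it is an ingredient in S.~Brendle and Y.~Wang's proof of the positive mass theorem in all dimensions \cite{BW26}. As far as we know, \eqref{CZcond} has remained the best explicit condition.

Neither \eqref{LLUcond} nor \eqref{CZcond} can hold when $\kappa=0$, and neither takes the area of the shield into account. Our main result gives the optimal condition for each value of this area. It is always strictly weaker than \eqref{CZcond}.

We need some notation. An \emph{exterior region} is an open set $U\subset M$ whose symmetric difference with the end $\mathcal E$ has compact closure in $M$. In particular, it stays away from all incomplete points. Let $\omega$ be the area of the unit $(n-1)$-sphere. The \emph{area radius} $r(U)$ and the \emph{capacity} $\cp(U)$ are defined by
\[
\omega\,r(U)^{n-1}=\inf_\Omega|\partial\Omega|_g,\qquad
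\cp(U)=\inf_\varphi\frac1{(n-2)\omega}\int_U|\nabla\varphi|^2 .
\]
Here $\Omega$ runs over smooth exterior regions with $\overline\Omega\subset U$, and $\varphi$ runs over Lipschitz functions supported in $U$ and equal to $1$ near infinity.

Given $\kappa\ge0$ and $D_1,r>0$, let $y$ be the $C^{1,1}_{\mathrm{loc}}$ solution of
\begin{equation}\label{ODEintro}
-2(n-1)\frac{y''}{y}+(n-1)(n-2)\frac{1-y'^2}{y^2}=\kappa\chi_{(0,D_1)},\qquad y(0)=r,\quad y'(0)=-1.
\end{equation}
The left side is the scalar curvature of $dt^2+y(t)^2g_{S^{n-1}}$, and the initial conditions attach this metric to the outside of a Euclidean ball. The solution reaches zero at a finite time, which we denote by $L(\kappa,D_1,r)$. We always have $L(\kappa,D_1,r)\le r$, with equality when $\kappa=0$.

\begin{thm}[Sharp shielding theorem]\label{main}
Let $(M^n,g)$, $n\ge3$, be a possibly incomplete Riemannian manifold with an asymptotically flat end of Sobolev type $(p,q)$, where $p>n$ and $q>\frac{n-2}2$, and let $m$ be the ADM mass of this end. Let $U_0\ne M$, $U_1$, $U_2$ be exterior regions with $\overline{U_2}\subset U_1$ and $\overline{U_1}\subset U_0$. Define $D_0,D_1$ by \eqref{widths} and put $r=r(U_2)$. Suppose that for some constant $\kappa\ge0$,
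\begin{enumerate}
\item $R_g\ge0$ on $U_0$,
\item $R_g\ge\kappa$ on $U_1\setminus U_2$, and
\item $D_0+D_1>L(\kappa,D_1,r)$.
\end{enumerate}
Then $m>0$. Moreover,
\begin{equation}\label{mainbound}
m\ge\Big(1-\frac r{r_*}\Big)\cp(U_0)
\end{equation}
for every $r_*>r$ such that $D_0+D_1>L(\kappa,D_1,r_*)$.
\end{thm}

The threshold in (3) cannot be lowered for any value of the parameters.

\begin{prop}\label{optimal}
Let $n\ge3$, $\kappa\ge0$, and $D_0,D_1,r>0$ satisfy $D_0+D_1<L(\kappa,D_1,r)$. Then there is a manifold of negative mass which satisfies all hypotheses of Theorem \ref{main} other than \textup{(3)}, with these parameters.
\end{prop}

We do not treat the borderline case $D_0+D_1=L$. Estimating the solution of \eqref{ODEintro} gives conditions that can be compared directly with the earlier ones.

\begin{cor}\label{explicit}
In Theorem \ref{main}, hypothesis \textup{(3)} follows from any one of the inequalities
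\begin{gather}
\kappa\ge\frac{n-1}{n}\Big(1-\frac{D_0}r\Big)\frac4{D_0D_1},\label{exp1}\\
kD_1+\arctan(kD_0)>\arctan(kr),\label{exp2}\\
D_0+D_1>r.\label{exp3}
\end{gather}
If \textup{(3)} is replaced by \eqref{LLUcond} or by \eqref{CZcond}, then $m>0$ and $m\ge\cp(U_0)$.
\end{cor}

\begin{rk}
The step function in \eqref{ODEintro} plays no special role. Theorem \ref{general} below allows a general nonnegative lower bound for $R_g$ in terms of the depth.
\end{rk}

Condition \eqref{CZcond} marks the point at which a $\mu$-bubble potential can be made to blow up inside the shield. Below that point the usual construction does not produce a trapped surface, so we need a positive mass theorem that tolerates a definite amount of positive mean curvature on the boundary. In the next statement $H$ is computed with the normal pointing toward infinity, and $H^+=\max(H,0)$.

\begin{thm}[Willmore-type mass inequalities]\label{willmore}
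Let $(M^n,g)$, $n\ge3$, have an asymptotically flat end of Sobolev type $(p,q)$, where $p>n$ and $q>\frac{n-2}2$, with mass $m$. Let $N$ be a connected exterior region with smooth nonempty boundary $\Sigma$, and suppose $R_g\ge0$ on $N$. Put
\[
W=\left(\frac1\omega\int_\Sigma\Big(\frac{H^+}{n-1}\Big)^{n-1}\right)^{\frac1{n-1}}.
\]
Then
\begin{align}
m&\ge(1-W)\cp(N),\label{Wcap}\\
m&\ge\frac{1-W}{1+W}\cdot\frac{r(N)^{n-2}}2\qquad\text{if }W\le1,\label{Warea}\\
m&\ge-\frac12\left(\frac1\omega\int_\Sigma\Big(\frac{H^+}{n-1}\Big)^{\frac{2(n-1)}n}\right)^{\frac n{n-1}}.\label{Wzas}
\end{align}
\end{thm}

Equality holds in \eqref{Wcap} outside any symmetric sphere with $H\ge0$ in a Schwarzschild manifold. P.~Miao \cite[Theorem 7.4]{Mia22} proved \eqref{Wcap}, with $|H|$ in place of $H^+$, when $n=3$, $\Sigma$ is connected, and $H_2(\overline N,\Sigma)=0$. He applied it to singular metrics in \cite{Mia23}. His method relies on the Gauss--Bonnet theorem. The results known to us that allow $H>0$ in higher dimensions, such as \cite{Her02,HM20,MM19}, compare $H$ pointwise with a quantity built from the intrinsic curvature of $\Sigma$ or from a Green's function.

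Our proof of Theorem \ref{willmore} starts from an idea of H.~Bray and J.~Jauregui \cite{BJ13}: make the boundary minimal by a harmonic conformal change, and combine the Riemannian Penrose inequality with H\"older's inequality. The difficulty is that the new boundary need not be outer-minimizing. For this reason their lower bound for the mass in the presence of zero area singularities, which is the model for \eqref{Wzas}, was conditional on a ``conformal conjecture.'' We bypass that conjecture with a fixed point argument, which changes the mean curvature only where a minimizing enclosure comes close to the boundary. Bray's mass-capacity inequality then supplies the additional information needed for \eqref{Wcap} and \eqref{Warea}.

The same method gives explicit mass bounds when one knows only that $R_g\ge0$.

\begin{cor}\label{flatshield}
Let $(M,g)$, $m$, $U_2\subset U_0$, and $r$ be as in Theorem \ref{main}, but assume only \textup{(1)}. Put $D=\dist_g(U_2,\partial U_0)$. Then
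\[
m\ge-\frac{2r^n}{n^2D^2},\qquad\text{and}\qquad
m\ge\frac{D-r}{D+r}\cdot\frac{r(U_0)^{n-2}}2\quad\text{if }D>r.
\]
In particular, if $m<0$ then $D\le\min\big\{r,\frac1n\sqrt{2r^n/|m|}\big\}$.
\end{cor}

The last assertion makes the inextendibility results \cite[Corollary 1.5]{LLU} and \cite[Theorem A]{CZ} explicit, with a distance that stays bounded as $m\to0$. Small spheres in a Schwarzschild manifold of negative mass show that the constant $2/n^2$ is optimal. For complete manifolds with other ends, letting $D\to\infty$ gives a Penrose inequality without horizon, of the kind proved by J.~Zhu \cite{Zhu24} for $n=3$.

\begin{rk}[High dimensions]
For $3\le n\le7$ our proofs use only published results. For $n\ge8$ we also use the positive mass theorem \cite{SY22,BW26} and the Penrose inequality from the preprint of Y.~Bi and Zhu \cite{BZ26}, both through Theorem \ref{known}. The absence of a dimension restriction is owed to those works. Theorem \ref{main} is, to our knowledge, new already for $n=3$. We do not use the spacetime Penrose inequality announced in \cite{OAI26}, which, like the proof in \cite[Section 6]{LLU}, requires a trapped surface.
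\end{rk}

\section{Enclosing hypersurfaces in the presence of singularities}\label{prelim}

We first fix conventions. The manifold $M$ is connected and has no boundary, and $g$ is smooth. A set is \emph{bounded} if its closure in $M$ is compact.

\begin{defn}
An end $\mathcal E\cong\{x\in\RR^n:|x|\ge r_0\}$ is \emph{asymptotically flat of Sobolev type $(p,q)$} if $g_{ij}-\delta_{ij}\in W^{2,p}_{-q}(\mathcal E)$ and $R_g\in L^1(\mathcal E)$, with weighted spaces as in \cite[Section 2]{LLU}. Writing $S_\lambda=\{|x|=\lambda\}$, its mass is
\[
m=\lim_{\lambda\to\infty}\frac1{2(n-1)\omega}\int_{S_\lambda}(g_{ij,i}-g_{ii,j})\frac{x^j}{|x|}.
\]
\end{defn}

We may and do assume $q<n-2$. An exterior region is \emph{smooth} if it is the interior of a smooth closed domain. On its boundary, $\nu$ is the unit normal pointing into the region and $H=\Div\nu$. Since $g_{ij}-\delta_{ij}\in C^1_{-q}$, large coordinate spheres have $H>0$. Both $r(U)$ and $\cp(U)$ are nonincreasing as $U$ grows. By the isoperimetric and Sobolev inequalities, both are positive if $M\setminus U$ has an interior point.

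We also admit exterior regions of finite perimeter, identified up to null sets. For a smooth function $f$ consider
\[
\mathcal F(\Omega)=P(\Omega)+\int_\Omega f,
\]
where $P$ is the perimeter in $M$. Differences of values of $\mathcal F$ make sense even if $f$ is not integrable.

We use the standard compactness and regularity theory for local minimizers \cite{Giu84,Mag12}. A local minimizer has an open representative whose boundary is the support of its perimeter measure. A tangent cone contained in a half-space is a hyperplane. Near a point with such a tangent cone the boundary is smooth and satisfies $H=f$.

\begin{lem}[Barriers]\label{barrier}
Let $\Omega$ and $\Omega_0=\{\psi>0\}$ be exterior regions, with $\psi$ smooth, and let $X=\nabla\psi/|\nabla\psi|$.
\begin{enumerate}
\item If $\nabla\psi\ne0$ and $\Div X<f$ on a compact set containing almost all of $\Omega\setminus\Omega_0$, then $\mathcal F(\Omega\cap\Omega_0)<\mathcal F(\Omega)$ unless $\Omega\setminus\Omega_0$ is null.
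\item If $\nabla\psi\ne0$ and $\Div X>f$ on a compact set containing almost all of $\Omega_0\setminus\Omega$, then $\mathcal F(\Omega\cup\Omega_0)<\mathcal F(\Omega)$ unless $\Omega_0\setminus\Omega$ is null.
\end{enumerate}
\end{lem}

\begin{proof}
The divergence theorem gives
\[
P(\Omega\cap\Omega_0)-P(\Omega)\le\int_{\Omega\setminus\Omega_0}\Div X,\qquad
P(\Omega\cup\Omega_0)-P(\Omega)\le-\int_{\Omega_0\setminus\Omega}\Div X.\qedhere
\]
\end{proof}

The next lemma disposes of the singularities that occur for $n\ge8$. It is a version of Gromov's mean-convex smoothing \cite{Gro14}, which is also used in \cite{BZ26}. We include a proof because we need to control the area.

\begin{lem}[Smoothing]\label{smoothing}
Let $\Omega$ be an exterior region with nonempty boundary which locally minimizes $\mathcal F$ near each boundary point. For every $\ve>0$ there is a smooth exterior region $\Omega'$ with $\overline{\Omega'}\subset\Omega$ such that
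\[
H_{\partial\Omega'}<f+\ve\qquad\text{and}\qquad|\partial\Omega'|<P(\Omega)+\ve.
\]
\end{lem}

\begin{proof}
Let $d=\dist(\cdot,\partial\Omega)$ on $\Omega$. If $d(x)$ is small and $z\in\partial\Omega$ is nearest to $x$, then a ball in $\Omega$ touches $\partial\Omega$ at $z$, so $z$ is a regular point. Along a minimizing normal geodesic, the Riccati equation shows that the parallel hypersurfaces have mean curvature at most $f+Cd$. Hence the normal exponential map has Jacobian at most $1+Cd$, and
\begin{equation}\label{tube}
\vol\{t_1<d<t_2\}\le(1+Ct_2)(t_2-t_1)P(\Omega)
\end{equation}
for small $0<t_1<t_2$.

Fix a small $t>0$ and let $A=\{t\le d\le4t\}$. Call a smooth function $\phi$ \emph{good} at a point if, at that point,
\[
0<|\nabla\phi|<1+t\qquad\text{and}\qquad\Div(\nabla\phi/|\nabla\phi|)<f+\ve.
\]
For $x\in A$ with nearest point $z$, bend a small piece of $\partial\Omega$ around $z$ away from $\Omega$, so that its second fundamental form at $z$ increases by a small multiple of the metric. Then $x$ is not a focal point of the new piece. Its normal exponential map defines a smooth local distance function $\phi_x\ge d$ near $x$, with $\phi_x(x)=d(x)$. By the Riccati equation, $\phi_x$ is good at $x$ provided $Ct<\ve/2$.

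Add $\dist(\cdot,x)^4$ to $\phi_x$ and extend the result smoothly to a neighborhood of $A$, so that $\phi_x>d$ on $A\setminus\{x\}$. Then subtract a constant in $(0,t^2)$, chosen so small that the new function is good at every point of $A$ where it is at most $d$. By compactness, finitely many of these functions $\phi_1,\dots,\phi_J$ satisfy
\[
d-t^2<\phi:=\min_i\phi_i<d\quad\text{on }A.
\]
In particular $\phi_i$ is good wherever it is \emph{active}, that is, equal to $\phi$.

These properties persist when small constants are added to the $\phi_i$. Apply Sard's theorem to each subfamily, and then Fubini's theorem. For a generic choice of the constants, and for almost every $b$, the active gradients are linearly independent at every point of $\{\phi=b\}$. Let $I\subset(2t,3t)$ be a compact set of such values $b$, with measure at least $(1-t)t$.

For large $\beta$ put $\phi^\beta=-\beta^{-1}\log\sum_ie^{-\beta\phi_i}$ and $p_i=e^{-\beta\phi_i}/\sum_je^{-\beta\phi_j}$. Then $d-2t^2<\phi^\beta<d$ and $\nabla\phi^\beta=\sum p_i\nabla\phi_i$. If $\Pi$ is the orthogonal projection onto $(\nabla\phi^\beta)^\perp$, the level sets of $\phi^\beta$ satisfy
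\[
|\nabla\phi^\beta|\,H=\sum_ip_i\tr(\Pi\nabla^2\phi_i)-\beta\sum_ip_i|\Pi\nabla\phi_i|^2.
\]

We claim that $\phi^\beta$ is good on $\{\phi^\beta\in I\}$ for large $\beta$. If not, take a sequence of bad points converging to some $x$ as $\beta\to\infty$, with $p_i\to\bar p_i$. Then $\phi(x)\in I$, and $\bar p_i>0$ only for indices active at $x$. By linear independence, $0<|\sum\bar p_i\nabla\phi_i(x)|<1+t$. If two of the $\bar p_i$ are positive, the last sum above has a positive limit, so $H\to-\infty$. If only one is positive, then $\limsup H<f(x)+\ve$ because the corresponding $\phi_i$ is good at $x$. This proves the claim.

By the coarea formula and \eqref{tube},
\[
\int_I|\{\phi^\beta=b\}|\,db\le(1+t)\vol\{2t<d<3t+2t^2\}\le(1+Ct)\,t\,P(\Omega).
\]
So some $b\in I$ has $|\{\phi^\beta=b\}|\le(1+Ct)P(\Omega)$. For small $t$, the region $\Omega'=\{d>4t\}\cup\{x\in A:\phi^\beta(x)>b\}$ has the required properties.
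\end{proof}

Instead of the stability inequality for a minimizer, we will use an approximate calibration. Its existence is an instance of the duality between flows and cuts, cf.\ \cite{Fed74}.

\begin{lem}[Calibration]\label{calibration}
Let $f\ge0$. Let $\Omega$ be an exterior region with $P(\Omega)>0$ such that $\mathcal F(\Omega)\le\mathcal F(\Omega\setminus B)$ for every bounded set $B$ of finite perimeter. Let $\Omega'\subset\Omega$ be a smooth exterior region, $K\subset\overline{\Omega'}$ a compact set, and $\ve>0$. Then there is a smooth compactly supported vector field $Z$ on $M$ with
\[
|Z|\le1+\ve,\qquad\Div Z>f\ \text{ on }K,\qquad\int_{\partial\Omega'}\langle Z,\nu\rangle>P(\Omega).
\]
\end{lem}

\begin{proof}
The last integral equals $-\int_{\Omega'}\Div Z$. Suppose no such field exists. Then the pairs $\big(\Div Z-f,\,-\int_{\Omega'}\Div Z-P(\Omega)\big)$ with $|Z|\le1+\ve$ form a convex subset of $C^0(K)\times\RR$ which misses the open positive cone. The Hahn--Banach theorem gives a measure $\psi\ge0$ on $K$ and a number $t\ge0$, not both zero, such that
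\[
\int\Div Z\,d\psi-t\int_{\Omega'}\Div Z\le\int f\,d\psi+tP(\Omega)\qquad\text{whenever }|Z|\le1+\ve.
\]
Hence $\Psi=\psi-t\chi_{\Omega'}$ is a locally integrable function of finite total variation, and
\begin{equation}\label{HB}
(1+\ve)|D\Psi|(M)\le\int f\psi+tP(\Omega).
\end{equation}

Let $B_b=\{\psi>b+t\}$. For almost every $b\in(-t,0)$, the set $\{\Psi\le b\}$ is an exterior region contained in $\Omega\setminus B_b$. Its perimeter is therefore at least $P(\Omega)+\int_{B_b}f$. For almost every $b>0$ we have $\{\Psi>b\}=B_b$, and
\[
P(\Omega)+\int_{B_b}f\le P(\Omega\setminus B_b)\le P(\Omega)+P(B_b).
\]
The coarea formula now gives $|D\Psi|(M)\ge tP(\Omega)+\int f\psi$. By \eqref{HB}, both sides vanish. Thus $t=0$, and $\psi$ is constant with compact support. So $\psi=0$, a contradiction.
\end{proof}

The theory of mass enters through the following known results.

\begin{thm}\label{known}
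Let $N$ be a connected exterior region with nonempty boundary and $R_g\ge0$ on $N$, and suppose the end is harmonically flat.
\begin{enumerate}
\item \textup{(\cite{Bra01}, \cite[Theorem 1.5]{HM20}.)} If $\partial N$ is smooth and $H\le0$, then $m\ge\cp(N)$.
\item \textup{(\cite{Bra01,BL09} for $n\le7$, \cite[Theorem 1.2]{BZ26} for all $n$.)} If $\partial N$ locally minimizes perimeter in $M$ and is its own outermost minimizing enclosure, then $m\ge\frac12(P(N)/\omega)^{\frac{n-2}{n-1}}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{trapped}
Let the end be of Sobolev type $(p,q)$. Let $N$ be an exterior region with $R_g\ge0$ on $N$, and suppose $N$ contains a smooth exterior region $N'$ whose boundary is nonempty and has $H<0$. Then $m\ge\cp(N)$ and $m\ge\frac12r(N)^{n-2}$.
\end{cor}

\begin{proof}
By monotonicity we may replace $N$ by the unbounded component of $N'$. The density theorem \cite[Theorem 1.2]{LLU} gives metrics that are harmonically flat near infinity and have nonnegative scalar curvature wherever $g$ does. They converge to $g$ uniformly as bilinear forms and in $W^{2,p}$ on compact sets, and their masses converge to $m$. The condition $H<0$ is preserved, and the area radii and capacities converge. So we may assume $g$ is harmonically flat near infinity.

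The first inequality is now Theorem \ref{known}(1). For the second, let $\Omega$ be the smallest exterior region in $N$ of least perimeter. By Lemma \ref{barrier}, it exists and its boundary avoids $\partial N$. By Lemma \ref{smoothing}, $P(\Omega)\ge\omega\,r(N)^{n-1}$. Apply Theorem \ref{known}(2) to $\Omega$.
\end{proof}

Finally, we record how our quantities change under conformal deformations. Throughout, $a=\frac{4(n-1)}{n-2}$.

\begin{lem}\label{conformal}
Let $N$ be a smooth connected exterior region. Let $u>0$ be smooth on $\overline N$ with $\Delta u\ge0$, and suppose $u$ is harmonic near infinity and tends to $1$. Define $c$ by $\int_{S_\lambda}\nu(u)=-(n-2)\omega c$ for large $\lambda$. Then $\tilde g=u^{\frac4{n-2}}g$ is asymptotically flat of Sobolev type $(p,q)$, and
\[
\tilde m=m+2c,\qquad\tilde H=u^{-\frac2{n-2}}\Big(H+\frac a2\frac{\nu(u)}u\Big),\qquad\cp_{\tilde g}(N)\ge\cp_g(N)+c.
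\]
\end{lem}

\begin{proof}
Everything but the last inequality is standard, see \cite[Section 2]{LLU} for the asymptotics and the mass. If $\varphi$ is a test function for the capacity, integration by parts gives
\[
\int_N|\nabla\varphi|^2_{\tilde g}\,d\mu_{\tilde g}=\int_Nu^2|\nabla\varphi|^2=\int_N|\nabla(u\varphi)|^2+(n-2)\omega c+\int_N\varphi^2u\Delta u.
\]
The inequality follows, since $u\varphi$ can be approximated in energy by test functions.
\end{proof}

\section{Proof of the Willmore-type inequalities, Theorem \ref{willmore}}

Let $N$ and $\Sigma$ be as in Theorem \ref{willmore}. Write $d\sigma$ for the area measure of $\Sigma$ divided by $\omega$, and $\|\cdot\|_s$ for the norm of $L^s(d\sigma)$. Put $\ell=\frac{2(n-1)}{n-2}$, so that the conformal factor $u$ multiplies area by $u^\ell$. Fix a smooth function $\rho>0$ on $\Sigma$ with $(n-1)\rho>H$. Most of this section is devoted to the following statement.

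\begin{prop}\label{fixedpoint}
For every $\ve\in(0,1)$ there are a smooth function $\theta:\Sigma\to[0,1]$ and a smooth solution $u\ge1$ of
\begin{equation}\label{robin}
\Delta u=0\ \text{ in }N,\qquad-\nu(u)=\tfrac{n-2}2\,\theta\rho u\ \text{ on }\Sigma,\qquad u\to1\ \text{ at infinity},
\end{equation}
such that the metric $\tilde g=u^{\frac4{n-2}}g$ has the following properties:
\begin{enumerate}
\item $N$ contains a smooth exterior region whose boundary has $\tilde H<0$, and
\item $\int_\Sigma\theta u^\ell\,d\sigma\le(1+\ve)^4\,r_{\tilde g}(N)^{n-1}$.
\end{enumerate}
\end{prop}

One should think of $\theta$ as the indicator function of the set where the $\tilde g$-minimizing enclosure is very close to $\Sigma$. Property (2) says that the $\tilde g$-area of this set is essentially no larger than the area that appears in the Penrose inequality. The full area of $\Sigma$ could be much larger.

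For continuous $\xi\ge0$ on $\Sigma$, let $u_\xi$ be the weak solution of
\[
\Delta u_\xi=0,\qquad-\nu(u_\xi)=\tfrac{n-2}2\,\xi,\qquad u_\xi\to1.
\]
Then $u_\xi\ge1$. The standard estimates for the Neumann problem give constants $C$, $\alpha>0$, and $\Lambda_0$, depending only on $(N,g)$, such that
\begin{gather}
|u_\xi-1|+|x||\nabla u_\xi|\le C\|\xi\|_1|x|^{2-n}\quad\text{for }|x|\ge\Lambda_0,\label{far}\\
\|u_\xi-1\|_{C^{0,\alpha}(\overline N)}\le C\|\xi\|_n.\label{holder}
\end{gather}
Let $g_\xi=u_\xi^{4/(n-2)}g$ and $A_\xi=\omega\,r_{g_\xi}(N)^{n-1}$. Note that $A_\xi\ge A_0>0$.

Let $T>1$ be a constant to be chosen later, and set
\[
\mathcal X=\{\xi\in C^0(\Sigma):0\le\xi\le T\rho\}.
\]
By \eqref{holder}, the functions $u_\xi$ with $\xi\in\mathcal X$ are uniformly bounded and equicontinuous. By \eqref{far}, we can fix $\Lambda$ so that all spheres $S_\lambda$ with $\lambda\ge\Lambda/2$ lie in $N$ and have positive mean curvature in all of these metrics $g_\xi$. We then fix $\tau_0\in(0,\frac12]$ so that, for all $\xi\in\mathcal X$,
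\begin{equation}\label{tau}
2\tau_0\vol_{g_\xi}\big(N\setminus\{|x|>\Lambda\}\big)\le\ve A_0,\qquad
\tau_0<T^{-\frac2{n-2}}\min_\Sigma\big((n-1)\rho-H\big).
\end{equation}

For $\xi\in\mathcal X$ and $\tau\in[\tau_0,2\tau_0]$, let $\Omega_{\xi,\tau}$ be a minimizer of
\[
P_\xi(\Omega)+\tau\vol_{g_\xi}(N\setminus\Omega),\qquad\text{where }P_\xi(\Omega)=\int_{\partial^*\Omega}u_\xi^\ell,
\]
among sets of finite perimeter with $\{|x|>\Lambda\}\subset\Omega\subset N$. The reduced boundary is taken in $M$, so contact with $\Sigma$ is counted. Minimizers exist by the direct method. By Lemma \ref{barrier}(2) they contain $\{|x|>\Lambda/2\}$. The same lemma shows that adding $\{|x|>\Lambda\}$ to an exterior region does not increase $P_\xi$. Together with \eqref{tau}, this gives
\begin{equation}\label{almostmin}
P_\xi(\Omega_{\xi,\tau})\le(1+\ve)A_\xi.
\end{equation}
Minimizers may jump as $\xi$ varies, but averaging in $\tau$ restores continuity.

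\begin{lem}\label{average}
The function $\bar\chi_\xi=\tau_0^{-1}\int_{\tau_0}^{2\tau_0}\chi_{\Omega_{\xi,\tau}}\,d\tau$ does not depend on the choice of minimizers, and $\bar\chi_\xi\ge\chi_{\Omega_{\xi,\tau_0}}$. The map $\xi\mapsto\bar\chi_\xi$ is continuous from $\mathcal X$ to $L^1_{\mathrm{loc}}(M)$.
\end{lem}

\begin{proof}
Let $\Omega,\Omega'$ be minimizers for $\tau<\tau'$. Compare $\Omega$ with $\Omega\cap\Omega'$, compare $\Omega'$ with $\Omega\cup\Omega'$, and add the two inequalities. Submodularity of the perimeter gives $(\tau'-\tau)\vol_{g_\xi}(\Omega\setminus\Omega')\le0$, so $\Omega\subset\Omega'$.

For $\tau=\tau'$ the same argument shows that unions and intersections of minimizers are minimizers. So each $\tau$ with more than one minimizer accounts for a nontrivial interval of volumes, and different values of $\tau$ give nonoverlapping intervals. Hence the minimizer is unique for all but countably many $\tau$.

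If $\xi_j\to\xi$, then $u_{\xi_j}\to u_\xi$ uniformly, and every subsequential limit of $\Omega_{\xi_j,\tau}$ is a minimizer for $(\xi,\tau)$. Thus $\Omega_{\xi_j,\tau}\to\Omega_{\xi,\tau}$ for almost every $\tau$, and dominated convergence finishes the proof.
\end{proof}

The trace on $\Sigma$ is not continuous under $L^1$ convergence, so we regularize it. Let $(z,t)$ be Fermi coordinates for $g$ near $\Sigma$, with $t>0$ in $N$. For small $\delta>0$ let $j_\delta(z,z')\ge0$ be a standard mollifier on $\Sigma$. Thus $j_\delta$ is smooth, supported where $\dist_\Sigma(z,z')\le\delta$, and bounded by $C\delta^{1-n}$. Its integral in $z'$ is $1$, and its integral in $z$ tends uniformly to $1$ as $\delta\to0$. Define
\[
(J_\delta\chi)(z)=\frac1\delta\int_0^\delta\int_\Sigma j_\delta(z,z')\chi(z',t)\,dz'\,dt.
\]

\begin{lem}\label{trace}
There is $\delta>0$ such that for all $\xi\in\mathcal X$, all $\tau\in[\tau_0,2\tau_0]$, and every minimizer $\Omega=\Omega_{\xi,\tau}$,
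\begin{enumerate}
\item $\int_\Sigma(J_\delta\chi_\Omega)\,u_\xi^\ell\le(1+\ve)P_\xi(\Omega)$, and
\item $(J_\delta\chi_\Omega)(z)>(1+\ve)^{-1}$ at every point $z\in\Sigma\cap\spt\chi_\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\chi_\Omega=0$ for $t<0$, slicing along the normal geodesics gives, for almost every $t\in(0,\delta)$,
\[
\int_\Sigma\chi_\Omega(z,t)\,u_\xi(z,0)^\ell\,dz\le\int_{\Sigma\times[0,\delta]}u_\xi(z,0)^\ell\,|D_t\chi_\Omega|\le(1+o(1))P_\xi(\Omega).
\]
By equicontinuity, $o(1)\to0$ as $\delta\to0$ uniformly in $\xi$ and $\Omega$. For the same reason, mollifying in $z$ costs only another factor $1+o(1)$. This proves (1).

Suppose (2) fails along a sequence $\delta_i\to0$, with minimizers $\Omega_i$ and points $z_i$. Comparison with $\Omega_i\setminus B_s(z_i)$ gives the perimeter bound $P(\Omega_i;B_s(z_i))\le Cs^{n-1}$. Combined with the isoperimetric inequality, it also gives the usual density bound $\vol(\Omega_i\cap B_s(z_i))\ge C^{-1}s^n$. Both hold for small $s$, uniformly in $i$.

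Rescale by $\delta_i^{-1}$ in Fermi coordinates centered at $z_i$, and divide the weights by their values at $z_i$. The weights tend to $1$ locally uniformly, and the volume term disappears in the limit. A subsequence of the $\Omega_i$ therefore converges in $L^1_{\mathrm{loc}}$ to a set $\Omega_\infty\subset\RR^n_+$ with $0\in\partial\Omega_\infty$, which minimizes perimeter under compact perturbations inside $\RR^n_+$.

Intersecting a competitor with $\RR^n_+$ does not increase its perimeter, so $\Omega_\infty$ is minimizing in $\RR^n$. Its tangent cones at infinity lie in a half-space and so are half-spaces. By the monotonicity formula, $\Omega_\infty=\RR^n_+$. Hence $(J_{\delta_i}\chi_{\Omega_i})(z_i)\to1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fixedpoint}]
Fix $\delta$ as in Lemma \ref{trace}. Choose a smooth function $\zeta:[0,1]\to[0,1]$ with $\zeta(t)\le(1+\ve)^2t$ for all $t$, and $\zeta(t)=1$ for $t\ge(1+\ve)^{-1}$. Put $\theta_\xi=\zeta(J_\delta\bar\chi_\xi)$. These functions are smooth, with derivatives bounded independently of $\xi$. By Lemma \ref{trace}(1) and \eqref{almostmin},
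\begin{equation}\label{contactarea}
\int_\Sigma\theta_\xi u_\xi^\ell\le(1+\ve)^4A_\xi.
\end{equation}
By Lemma \ref{average} and \eqref{holder}, the map
\[
\mathcal X\to\mathcal X,\qquad\xi\mapsto\theta_\xi\,\rho\,\min(u_\xi,T)
\]
is continuous and has precompact image. By Schauder's theorem it has a fixed point $\xi$. Write $u=u_\xi$ and $\theta=\theta_\xi$.

We first show that the truncation is inactive for a suitable $T$. In this paragraph, constants depend only on $(N,g)$ and $\rho$. Define $\lambda$ by $\lambda^{n-2}=\Lambda_0^{n-2}+\|\xi\|_1$. By \eqref{far} we have $u\le C$ on $S_\lambda$, so $A_\xi\le C\lambda^{n-1}$. Since $\xi\le\theta\rho u$, H\"older's inequality and \eqref{contactarea} give
\[
\|\xi\|_1\le CA_\xi^{1/\ell}\le C\big(\Lambda_0^{n-2}+\|\xi\|_1\big)^{1/2}.
\]
Hence $\|\xi\|_1\le C$. Now \eqref{holder} gives
\[
\sup u\le1+C\|\xi\|_1^{1/n}\|\xi\|_\infty^{1-1/n}\le1+C(\sup u)^{1-1/n}.
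\]
So $\sup u$ is bounded by a constant independent of $T$, and we take $T$ larger than this constant. Then $\xi=\theta\rho u$. Thus $u$ solves \eqref{robin}, and it is smooth up to $\Sigma$ by elliptic regularity. We extend it smoothly across $\Sigma$. Property (2) is \eqref{contactarea}.

For (1), let $\Omega=\Omega_{\xi,\tau_0}$ and suppose that $z_0\in\Sigma\cap\spt\chi_\Omega$. By Lemmas \ref{average} and \ref{trace}(2), $\theta=1$ near $z_0$. Near that point, Lemma \ref{conformal} and \eqref{tau} give
\[
\tilde H_\Sigma=u^{-\frac2{n-2}}\big(H-(n-1)\rho\big)<-\tau_0.
\]
Let $b\ge0$ be a $C^2$-small bump function on $\Sigma$, supported near $z_0$, with $b(z_0)>0$. Apply Lemma \ref{barrier}(1) in the metric $\tilde g$, with $f=-\tau_0$ and with $\psi=t-b(z)$ near $\Sigma$. It shows that $\Omega$ misses a neighborhood of $z_0$, a contradiction.

So $\partial\Omega$ touches neither obstacle, and $\Omega$ is a local minimizer of $\mathcal F$ for $\tilde g$ and $f=-\tau_0$. Lemma \ref{smoothing} now gives (1).
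\end{proof}

\begin{proof}[Proof of Theorem \ref{willmore}]
Let $u$ and $\theta$ be given by Proposition \ref{fixedpoint}. Put $K=\cp_g(N)>0$ and
\[
X=\Big(\int_\Sigma\theta u^\ell\,d\sigma\Big)^{1/\ell},\qquad W'=(1+\ve)^4\|\rho\|_{n-1}>0.
\]
The constant $c$ of Lemma \ref{conformal} satisfies $2c=\int_\Sigma\theta\rho u\,d\sigma\ge0$, and $\tilde m=m+2c$. Since $R_{\tilde g}\ge0$ on $N$, Corollary \ref{trapped} applies to $\tilde g$. With Lemma \ref{conformal} and property (2), it gives
\begin{equation}\label{two}
K\le m+c,\qquad X^2\le2(1+\ve)^4\tilde m.
\end{equation}

Every test function $\varphi$ for the capacity satisfies $\int_N\langle\nabla u,\nabla\varphi\rangle=-(n-2)\omega c$. By the Cauchy--Schwarz inequality,
\[
\frac{c^2}K\le\frac1{(n-2)\omega}\int_N|\nabla u|^2=\frac12\int_\Sigma\theta\rho u(u-1)\,d\sigma=\frac12\int_\Sigma\theta\rho u^2\,d\sigma-c.
\]
By H\"older's inequality and \eqref{two}, $\int_\Sigma\theta\rho u^2\,d\sigma\le\|\rho\|_{n-1}X^2\le2W'\tilde m$. Therefore
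\begin{equation}\label{key}
c\Big(1+\frac cK\Big)\le W'(m+2c).
\end{equation}
By the choice of $\rho$ and $\ve$, we can make $W'$ arbitrarily close to $W$.

If $c\le W'K$, then $m\ge K-c\ge(1-W')K$. If $c\ge W'K$, rewrite \eqref{key} as
\[
W'Km\ge c\,(c+K-2W'K).
\]
The right side increases with $c$ in this range, so it is at least $W'(1-W')K^2$. In both cases $m\ge(1-W')K$, which proves \eqref{Wcap}.

Inserting $K\le m+c$ into \eqref{key} and dividing by $\tilde m>0$ gives $c\le W'(m+c)$. Equivalently, $(1+W')m\ge(1-W')\tilde m$. Since $u\ge1$, we have $2\tilde m\ge r_{\tilde g}(N)^{n-2}\ge r_g(N)^{n-2}$. This proves \eqref{Warea} for $W<1$. For $W=1$ it follows from \eqref{Wcap}.

Finally, let $\ell'=\frac{2(n-1)}n$ be the exponent conjugate to $\ell$. Then $2c\le\|\rho\|_{\ell'}X$, so
\[
m=\tilde m-2c\ge\frac{X^2}{2(1+\ve)^4}-\|\rho\|_{\ell'}X\ge-\frac{(1+\ve)^4}2\|\rho\|_{\ell'}^2.
\]
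Letting $\ve\to0$ and $\rho\to H^+/(n-1)$ proves \eqref{Wzas}.
\end{proof}

\section{Trading scalar curvature for mean curvature}

In this section we use the scalar curvature of a shield to cancel part of the mean curvature of a hypersurface inside it. A vector field carries out the exchange. Removing a divergence term by a conformal change goes back to Schoen and Yau \cite{SY81}; see also \cite{McC26}. What matters here is that the quantity $W_Y$ below passes through this change unaltered.

\begin{prop}\label{vector}
In the setting of Theorem \ref{willmore}, let $Y$ be a smooth compactly supported vector field on $\overline N$ such that
\begin{equation}\label{Ycond}
R_g+2\Div Y-\tfrac{n-2}{n-1}|Y|^2\ge0.
\end{equation}
Let $W_Y$ be defined as $W$, with $H-\langle Y,\nu\rangle$ in place of $H$. If $W_Y\le1$, then $m\ge(1-W_Y)\cp(N)$.
\end{prop}

\begin{proof}
Let $V=\eta R_g$, where $0\le\eta\le1$ is a compactly supported cutoff equal to $1$ on $\spt Y$. Then \eqref{Ycond} still holds with $V$ in place of $R_g$. Let $\mathcal H$ be the completion of $C_c^\infty(\overline N)$ in the Dirichlet norm. For $\varphi\in\RR+\mathcal H$ put
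\[
Q(\varphi)=\int_N\big(a|\nabla\varphi|^2+V\varphi^2\big)-2\int_\Sigma\langle Y,\nu\rangle\varphi^2.
\]
Since $\frac4a=\frac{n-2}{n-1}$, the divergence theorem gives
\[
Q(\varphi)=\int_Na\Big|\nabla\varphi+\frac2a\varphi Y\Big|^2+\Big(V+2\Div Y-\frac4a|Y|^2\Big)\varphi^2\ge0.
\]
If $\varphi\in\mathcal H$ and $Q(\varphi)=0$, then $\nabla\varphi=-\frac2a\varphi Y$. So $\varphi$ vanishes near infinity, and then everywhere by ODE uniqueness. As $Q$ is a compact perturbation of a multiple of the Dirichlet form, it is coercive on $\mathcal H$.

Let $u$ be the unique minimizer of $Q$ on $1+\mathcal H$. Since $|u|$ is also a minimizer, $u\ge0$. It solves
\[
-a\Delta u+Vu=0\ \text{ in }N,\qquad a\,\nu(u)+2\langle Y,\nu\rangle u=0\ \text{ on }\Sigma.
\]
By the maximum principle and the Hopf lemma, $u>0$ on $\overline N$. Integration by parts gives $Q(u)=-a(n-2)\omega c$, with $c$ as in Lemma \ref{conformal}. Hence $c\le0$.

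The metric $\tilde g=u^{\frac4{n-2}}g$ has
\[
R_{\tilde g}=(1-\eta)u^{-\frac4{n-2}}R_g\ge0,\qquad\tilde H=u^{-\frac2{n-2}}\big(H-\langle Y,\nu\rangle\big).
\]
The powers of $u$ cancel in $\int_\Sigma(\tilde H^+)^{n-1}$, so the quantity $W$ for $\tilde g$ equals $W_Y$. By \eqref{Wcap} and Lemma \ref{conformal}, $m+2c\ge(1-W_Y)(\cp_g(N)+c)$. Since $c\le0$, the claim follows.
\end{proof}

We obtain $N$ and $Y$ from a $\mu$-bubble with both a potential $h$ and a weight $w$, as in \cite{CL24}. The potential accounts for the part of the mean curvature that $Y$ cancels. The weight controls the remainder by the area of the shield.

\begin{prop}\label{bubble}
Let $s:M\to[0,\infty)$ be smooth, with $|\nabla s|\le1$ and $s=0$ on an exterior region $U_2$. Let $L>0$ be a regular value of $s$ such that $\{s<L\}$ is an exterior region different from $M$. Let $w>0$ and $h\ge0$ be smooth functions on $[0,L)$ with $h(0)=0$, $w'\ge0$, and $w'/w\to\infty$ at $L$. Put $\Gamma(t)=\exp\int_0^th$, and regard these as functions on $\{s<L\}$ by composing with $s$. Suppose that on $\{s<L\}$,
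\begin{equation}\tag{$\star$}\label{star}
R_g\ge0\qquad\text{and}\qquad R_g+\tfrac n{n-1}h^2-2w\,|\nabla(h/w)|\ge0.
\end{equation}
Then there is a constant $C$ with the following property. For every small $\ve>0$ there are a smooth connected exterior region $N$ with $\overline N\subset\{s<L\}$, a compactly supported vector field $Y$ on $\overline N$ satisfying \eqref{Ycond}, and a function $0\le e\le C$ on $\Sigma=\partial N$, such that
\[
H-\langle Y,\nu\rangle\le\frac{w'}w+e,\qquad\int_\Sigma e\le C\ve,\qquad\int_\Sigma\Gamma w\le w(0)\,\omega\,r(U_2)^{n-1}+C\ve.
\]
If $h\equiv0$, then $Y=0$.
\end{prop}

\begin{proof}
We work in the unbounded component of $\{s<L\}$. The functional
\[
\mathcal F(\Omega)=\int_{\partial^*\Omega}w+\int_\Omega wh
\]
is that of Section \ref{prelim} for the metric $\hat g=w^{\frac2{n-1}}g$ and the function $f=w^{-\frac1{n-1}}h$. Mean curvatures are related by $\hat H=w^{-\frac1{n-1}}(H+\nu(w)/w)$.

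Since $L$ is a regular value and $w'/w\to\infty$, there is $t_1<L$ such that the level sets $\{s=t\}$ with $t_1\le t<L$ are smooth and have $\hat H<0\le f$. Large coordinate spheres have $\hat H>0=f$. Fix $t_2\in(t_1,L)$. By Lemma \ref{barrier} and the direct method, $\mathcal F$ has a minimizer $\Omega$ among exterior regions contained in $\{s<t_2\}$, and $\Omega\subset\{s\le t_1\}$. In particular $\Omega$ is a local minimizer with nonempty boundary. Comparison with regions in $U_2$ gives
\begin{equation}\label{Fbound}
\mathcal F(\Omega)\le w(0)\,\omega\,r(U_2)^{n-1}.
\end{equation}

Apply Lemma \ref{smoothing} in the metric $\hat g$ to obtain a smooth exterior region $N\subset\Omega$, and let $\Sigma=\partial N$. Then apply Lemma \ref{calibration} in the metric $\hat g$, with $K=\overline N\cap\spt s$, and multiply the resulting field by $w^{\frac1{n-1}}$. In terms of $g$, we obtain a field $Z$ with
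\[
|Z|\le1+\ve,\qquad\Div(wZ)\ge wh\ \text{ on }K,\qquad\int_\Sigma w\langle Z,\nu\rangle\ge\int_{\partial^*\Omega}w\ge\int_\Sigma w-\ve,
\]
and we have $H\le h+w'/w+C\ve$ on $\Sigma$. Since $\langle Z,\nu\rangle\le1+\ve$, it follows that
\begin{equation}\label{aligned}
|\Sigma|\le C,\qquad\int_\Sigma\big|1-\langle Z,\nu\rangle\big|\le C\ve.
\end{equation}

Let $\gamma=1-4\ve$ and $Y=\frac\gamma{1+\ve}hZ$. Writing $hZ=(h/w)\,wZ$ and using \eqref{star}, we find
\[
2\Div Y\ge\frac{2\gamma}{1+\ve}h^2-\gamma\Big(R_g+\frac n{n-1}h^2\Big).
\]
As $|Y|\le\gamma h$, this gives
\[
R_g+2\Div Y-\frac{n-2}{n-1}|Y|^2\ge(1-\gamma)R_g+\gamma h^2\Big(\frac2{1+\ve}-2+4\ve\,\frac{n-2}{n-1}\Big)\ge0.
\]
By \eqref{aligned}, the first two assertions hold with $e=C\ve+|h-\langle Y,\nu\rangle|$.

On $\overline N$, the function $\Gamma-1\ge0$ is supported in $K$, and $|\nabla\Gamma|\le h\Gamma$. Hence
\begin{align*}
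\int_\Sigma(\Gamma-1)w\langle Z,\nu\rangle&=-\int_N\Div\big((\Gamma-1)wZ\big)\\
&\le\int_N\big((1+\ve)\Gamma-(\Gamma-1)\big)wh\le\int_\Omega wh+C\ve.
\end{align*}
With \eqref{aligned}, this yields $\int_\Sigma\Gamma w\le\mathcal F(\Omega)+C\ve$. The third assertion follows from \eqref{Fbound}. Finally, we discard the bounded components of $N$, which preserves all three assertions.
\end{proof}

\begin{rk}
For constant $w$, the second inequality in \eqref{star} is the usual condition on a $\mu$-bubble potential, which \cite[Section 6]{LLU} interprets as a dominant energy condition. Here the same constant $\frac n{n-1}$ comes from the conformal Laplacian, and the second variation is never used.
\end{rk}

\section{Proofs of the shielding theorems}

A \emph{profile} is a bounded lower semicontinuous function $\mathcal R:\RR\to[0,\infty)$ which vanishes on $(-\infty,0]$. Given a profile and $r_*>0$, consider
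\begin{equation}\label{ODE}
-2(n-1)\frac{y''}y+(n-1)(n-2)\frac{1-y'^2}{y^2}=\mathcal R,\qquad y(0)=r_*,\quad y'(0)=-1.
\end{equation}

\begin{lem}\label{model}
The solution of \eqref{ODE} satisfies $y'\le-1$ and tends to zero at a time $L=L_{\mathcal R}(r_*)\le r_*$. This time is upper semicontinuous in $(\mathcal R,r_*)$, with respect to bounded pointwise convergence of profiles. The functions
\[
h=(n-1)\frac{-y'-1}y\ge0,\qquad w(t)=r_*^{1-n}\exp\int_0^t\frac{n-1}y,\qquad\Gamma(t)=\exp\int_0^th
\]
satisfy
\begin{equation}\label{identities}
2w\,(h/w)'=\mathcal R+\frac n{n-1}h^2,\qquad\Gamma w=y^{1-n}.
\end{equation}
\end{lem}

\begin{proof}
The Hawking mass $\mathfrak m=\frac12y^{n-2}(1-y'^2)$ satisfies
\begin{equation}\label{hawking}
\mathfrak m'=\frac{\mathcal R}{2(n-1)}\,y^{n-1}y'.
\end{equation}
As long as $y'<0$, we therefore have $-C\le\mathfrak m\le0$. It follows that $y'\le-1$, and that $y'$ stays bounded while $y$ stays away from zero. This proves the first claim.

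If $(\mathcal R_j,r_j)\to(\mathcal R,r_*)$, then $y_j\to y$ in $C^1[0,t]$ for each $t<L$. Since $y_j'\le-1$, we have $L_j\le t+y_j(t)$. Letting $j\to\infty$ and then $t\to L$ gives $\limsup L_j\le L$.

Put $v=-y'-1$. Then \eqref{ODE} gives
\[
2h'=\mathcal R+\frac{n-1}{y^2}\big(nv^2+2(n-1)v\big)=\mathcal R+\frac n{n-1}h^2+\frac{2(n-1)}yh,
\]
which is the first identity. For the second, $\log(\Gamma w)$ and $\log y^{1-n}$ have the same derivative and agree at $0$.
\end{proof}

\begin{thm}\label{general}
Let $(M^n,g)$ and $m$ be as in Theorem \ref{main}, and let $U_2\subset U_0\ne M$ be exterior regions. Let $s:M\to[0,\infty)$ be $1$-Lipschitz, with $s=0$ on $U_2$ and $s\ge D$ outside $U_0$. Suppose that $R_g\ge\mathcal R(s)$ on $U_0$ for some profile $\mathcal R$. If $r_*>r(U_2)$ and $L_{\mathcal R}(r_*)<D$, then
\[
m\ge\Big(1-\frac{r(U_2)}{r_*}\Big)\cp(U_0)\qquad\text{and}\qquad m>0.
\]
\end{thm}

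\begin{proof}
We first make the data smooth. The profile $\mathcal R$ is a pointwise limit of smooth compactly supported profiles $\mathcal R_j$ with $\mathcal R_j<\mathcal R$ on $\spt\mathcal R_j$. By Lemma \ref{model}, we can fix $j$ with $L:=L_{\mathcal R_j}(r_*)<D$. By compactness and lower semicontinuity, there is $\delta\in(0,D-L)$ such that $\mathcal R_j(t')\le\mathcal R(t)$ whenever $|t-t'|\le\delta$.

Mollify $(s-\delta/2)^+$ and multiply by a constant slightly less than $1$. This gives a smooth function $\tilde s\ge0$ on $U_0$ which vanishes on $U_2$ and satisfies $|\nabla\tilde s|\le1$ and $|\tilde s-s|\le\delta$. By Sard's theorem, the constant can be chosen so that $L$ is a regular value. We have $R_g\ge\mathcal R_j(\tilde s)$ on $U_0$, and $\tilde s>L$ near $\partial U_0$.

Let $y,h,w$ be the functions of Lemma \ref{model} for $\mathcal R_j$. Then $w'/w=(n-1)/y\to\infty$ at $L$, and \eqref{star} holds by the first identity in \eqref{identities}. Apply Proposition \ref{bubble} to $\tilde s$ on the unbounded component of $U_0$. By Minkowski's inequality and the second identity in \eqref{identities}, as $\ve\to0$,
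\[
W_Y\le\Big(\frac1\omega\int_\Sigma y^{1-n}\Big)^{\frac1{n-1}}+o(1)=\Big(\frac1\omega\int_\Sigma\Gamma w\Big)^{\frac1{n-1}}+o(1)\le\frac{r(U_2)}{r_*}+o(1).
\]
Since $\cp(N)\ge\cp(U_0)$, Proposition \ref{vector} gives the stated lower bound.

For strict positivity, choose $D'$ with $L_{\mathcal R}(r_*)<D'<D$, and apply this bound with $\{s<D'\}$ in place of $U_0$. The complement of that region has interior points, so its capacity is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal R=\kappa\chi_{(0,D_1)}$ and
\[
s=\min\{\dist_g(\cdot,U_2),D_1\}+\dist_g(\cdot,U_1).
\]
The second summand vanishes on $U_1$ and the first equals $D_1$ outside $U_1$, so $s$ is $1$-Lipschitz. We have $s\ge D_0+D_1$ outside $U_0$. Also $\{0<s<D_1\}\subset U_1\setminus U_2$, so $R_g\ge\mathcal R(s)$ on $U_0$. By hypothesis (3) and upper semicontinuity, there exist values $r_*>r$ with $L(\kappa,D_1,r_*)<D_0+D_1$. Theorem \ref{general} applies to each of them.
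\end{proof}

\begin{proof}[Proof of Corollary \ref{flatshield}]
Fix $0<L<D$, and smooth $\dist_g(\cdot,U_2)$ as in the proof of Theorem \ref{general}. We apply Proposition \ref{bubble} twice with $h=0$, so that $Y=0$.

First take $w(t)=(L-t)^{-\ell'}$, where $\ell'=\frac{2(n-1)}n$. Then $\frac{w'}{(n-1)w}=\frac2nw^{1/\ell'}$, and so
\[
\Big\|\frac{H^+}{n-1}\Big\|_{\ell'}\le\frac2n\cdot\frac{r^{n/2}}L+o(1)
\]
as $\ve\to0$. By \eqref{Wzas}, $m\ge-2r^n/(nL)^2$.

Next suppose $r<L$ and take $w(t)=(L-t)^{1-n}$. Then $W\le r/L+o(1)$. Since $r(N)\ge r(U_0)$, \eqref{Warea} gives $m\ge\frac{L-r}{L+r}\cdot\frac12r(U_0)^{n-2}$. Let $L\to D$ in both estimates.
\end{proof}

\section{Rotationally symmetric shields}

It remains to estimate the threshold $L$ and to show that it is optimal. Both are statements about the model equation \eqref{ODE}.

\begin{proof}[Proof of Corollary \ref{explicit}]
Condition \eqref{exp3} suffices because $L(\kappa,D_1,r)\le r$. For the other two, let $y$ solve \eqref{ODE} with $\mathcal R=\kappa\chi_{(0,D_1)}$. With $v=-y'-1\ge0$, put
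\[
G=\frac1y+\frac n{2(n-1)}h=\frac{1+\frac n2v}y.
\]
Then $G(0)=1/r_*$, and the formula for $h'$ in the proof of Lemma \ref{model} gives
\[
G'=G^2+k^2\chi_{(0,D_1)}+\frac{(n-1)(n-2)}2\frac v{y^2}\ge G^2+k^2\chi_{(0,D_1)}.
\]

Suppose $L(\kappa,D_1,r_*)\ge D_0+D_1$. Then $G$ is finite on $[0,D_0+D_1)$, and $(1/G)'\le-1$ forces $G(D_1)\le1/D_0$. On $(0,D_1)$ we have $G'>k^2$ and $(\arctan(k/G))'\le-k$. Therefore
\[
\frac1{r_*}+k^2D_1<\frac1{D_0}\qquad\text{and}\qquad kD_1+\arctan(kD_0)\le\arctan(kr_*).
\]
For $r_*=r$, these contradict \eqref{exp1} and \eqref{exp2} respectively. For every $r_*$, they contradict \eqref{LLUcond} and \eqref{CZcond} respectively. Under either of the latter conditions we may thus let $r_*\to\infty$ in \eqref{mainbound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{optimal}]
Fix $D'$ with $D_0+D_1<D'<L(\kappa,D_1,r)$. Let $\mathcal R_\delta:\RR\to[0,\kappa]$ be smooth, equal to $\kappa$ on $[0,D_1]$, and supported in $(-\delta,D_1+\delta)$. Solve the differential equation in \eqref{ODE} with right side $\mathcal R_\delta$ and initial conditions $y(0)=r$, $y'(0)=-1-\ve$.

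For small $\ve$ and $\delta$, continuous dependence shows that $y$ exists on $[-\delta,D']$, with $y>0$ and $y'<0$. The Hawking mass $\mathfrak m(0)$ is negative and independent of $\delta$. By \eqref{hawking}, $\mathfrak m(-\delta)=\mathfrak m(0)+O(\delta)$, which is negative once $\delta$ is small compared with $\ve$. The solution continues to all $t\le-\delta$, where it describes a Schwarzschild end of mass $\mathfrak m(-\delta)<0$.

Let $M=(-\infty,D')\times S^{n-1}$ with $g=dt^2+y^2g_{S^{n-1}}$, and put
\[
U_2=\{t<0\},\qquad U_1=\{t<D_1\},\qquad U_0=\{t<D_0+D_1\}.
\]
The widths are $D_0$ and $D_1$, and $R_g=\mathcal R_\delta(t)$, so hypotheses (1) and (2) hold. The projection of $U_2$ onto $\{t=0\}$ is $1$-Lipschitz and maps every enclosing hypersurface onto that sphere. Hence $r(U_2)=r$.
\end{proof}

\begin{thebibliography}{McC26}

\bibitem[BZ26]{BZ26} Y.~Bi and J.~Zhu, \emph{Riemannian Penrose inequality in all dimensions}, arXiv:2605.00680.

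\bibitem[Bra01]{Bra01} H.~L.~Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. \textbf{59} (2001), 177--267.

\bibitem[BJ13]{BJ13} H.~L.~Bray and J.~L.~Jauregui, \emph{A geometric theory of zero area singularities in general relativity}, Asian J. Math. \textbf{17} (2013), 525--560.

\bibitem[BL09]{BL09} H.~L.~Bray and D.~A.~Lee, \emph{On the Riemannian Penrose inequality in dimensions less than eight}, Duke Math. J. \textbf{148} (2009), 81--106.

\bibitem[BW26]{BW26} S.~Brendle and Y.~Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem[CLZ24]{CLZ} S.~Cecchini, M.~Lesourd, and R.~Zeidler, \emph{Positive mass theorems for spin initial data sets with arbitrary ends and dominant energy shields}, Int. Math. Res. Not. (2024).

\bibitem[CZ21]{CZ} S.~Cecchini and R.~Zeidler, \emph{The positive mass theorem and distance estimates in the spin setting}, arXiv:2108.11972.

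\bibitem[CL24]{CL24} O.~Chodosh and C.~Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. \textbf{199} (2024).

\bibitem[Fed74]{Fed74} H.~Federer, \emph{Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. \textbf{24} (1974), 351--407.

\bibitem[Giu84]{Giu84} E.~Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem[Gro14]{Gro14} M.~Gromov, \emph{Plateau--Stein manifolds}, Cent. Eur. J. Math. \textbf{12} (2014), 923--951.

\bibitem[Gro18]{Gro18} M.~Gromov, \emph{Metric inequalities with scalar curvature}, Geom. Funct. Anal. \textbf{28} (2018), 645--726.

\bibitem[Her02]{Her02} M.~Herzlich, \emph{Minimal surfaces, the Dirac operator and the Penrose inequality}, S\'emin. Th\'eor. Spectr. G\'eom. \textbf{20} (2002).

\bibitem[HM20]{HM20} S.~Hirsch and P.~Miao, \emph{A positive mass theorem for manifolds with boundary}, Pacific J. Math. \textbf{306} (2020); arXiv:1812.03961.

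\bibitem[LLU23]{LLU} D.~A.~Lee, M.~Lesourd, and R.~Unger, \emph{Density and positive mass theorems for incomplete manifolds}, Calc. Var. Partial Differential Equations \textbf{62} (2023). Numbering follows the arXiv version.

\bibitem[LUY21]{LUY} M.~Lesourd, R.~Unger, and S.-T.~Yau, \emph{The positive mass theorem with arbitrary ends}, arXiv:2103.02744.

\bibitem[Mag12]{Mag12} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem[McC26]{McC26} S.~McCormick, \emph{A conformal reduction for the X-ADM mass}, arXiv:2607.03629.

\bibitem[MM19]{MM19} S.~McCormick and P.~Miao, \emph{On a Penrose-like inequality in dimensions less than eight}, Int. Math. Res. Not. (2019).

\bibitem[Mia22]{Mia22} P.~Miao, \emph{Mass, capacitary functions, and the mass-to-capacity ratio}, arXiv:2207.03467.

\bibitem[Mia23]{Mia23} P.~Miao, \emph{Implications of some mass-capacity inequalities}, arXiv:2307.06428.

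\bibitem[OAI26]{OAI26} OpenAI, \emph{The spacetime Penrose inequality and enclosing area}, preprint (2026), \url{github.com/openai/math}.

\bibitem[SY79]{SY79} R.~Schoen and S.-T.~Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem[SY81]{SY81} R.~Schoen and S.-T.~Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.

\bibitem[SY17]{SY22} R.~Schoen and S.-T.~Yau, \emph{Positive scalar curvature and minimal hypersurface singularities}, arXiv:1704.05490.

\bibitem[Tsa26]{Tsa26} T.-Y.~Tsang, \emph{Positive mass theorem for initial data sets with arbitrary ends}, arXiv:2604.26978.

\bibitem[Zhu24]{Zhu24} J.~Zhu, \emph{Riemannian Penrose inequality without horizon in dimension three}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\end{thebibliography}

\end{document}
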